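\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title[Corner-hook formulas via layers]{Corner-hook formulas for higher-dimensional partitions via layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amanov and Yeliussizov that MacMahon's product enumerates $d$-dimensional partitions by corner-hook volume. We observe that the monomial recording the corners of a partition determines its bottom layer. Removing this layer shows, by induction, that every monomial occurs exactly once. The unrestricted, fixed shape and multivariate formulas all follow directly.
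\end{abstract}

\maketitle

\section{Introduction}

{\it MacMahon's numbers} $m_d(n)$ are the coefficients of the series
$$
\sum_{n \ge 0} m_d(n)\, q^n = \prod_{n \ge 1} (1 - q^n)^{-\binom{n+d-2}{d-1}}.
$$
MacMahon \cite{macmahon} expected them to count $d$-dimensional partitions by volume, which holds for $d \le 2$ and fails for $d \ge 3$ \cite{atkin}. Amanov and Yeliussizov \cite{ay} discovered that they do count $d$-dimensional partitions for every $d$, once the volume is replaced by the {\it corner-hook volume}.

The proof in \cite{ay} builds a partition from the last passage times of a matrix, inverts this map, and then follows corners and shapes through it. See \cite{dy4, dy5} for the earlier case of plane partitions, and \cite{bounds} for a later use of the same map. In this note we show that no such construction is needed: it is enough to remove the bottom layer of a partition.

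\vspace{0.5em}

We now describe what is proved and how. All definitions are in Sec.~\ref{sec:prelim}.

\subsection{The corner-hook formulas}
Our goal is the main result of \cite{ay}.\footnote{Statement numbers in \cite{ay} refer to the arXiv version of September 2020.}

\begin{theorem}[{\cite[Thms.~1.1, 1.2, 5.2]{ay}}, cf. Sec.~\ref{sec:ch}]\label{main}
Let $d \ge 1$ and let $\rho \subset \mathbb{Z}_+^d$ be a shape. With $\pi$ ranging over $d$-dimensional partitions,
\begin{align}
\sum_{\pi} t^{\cor(\pi)} q^{|\pi|_{ch}} &= \prod_{n \ge 1} (1 - t q^n)^{-\binom{n+d-2}{d-1}}, \label{e:full}\\
\sum_{\sh(\pi) \subseteq \rho} t^{\cor(\pi)} q^{|\pi|_{ch}} &= \prod_{\bi \in \rho} \bigl(1 - t q^{\ch(\bi)}\bigr)^{-1}, \label{e:in}\\
\sum_{\sh(\pi) = \rho} t^{\cor(\pi)} q^{|\pi|_{ch}} &= \prod_{\bi \in \Cr(\rho)} t q^{\ch(\bi)} \cdot \prod_{\bi \in \rho} \bigl(1 - t q^{\ch(\bi)}\bigr)^{-1}. \label{e:eq}
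\end{align}
In particular, exactly $m_d(n)$ partitions have corner-hook volume $n$.
\end{theorem}

We prove it together with its multivariate form \cite[Thm.~4.2]{ay}, see Corollary~\ref{mult}.

\subsection{Partitions and monomials}
Let $w(\pi)$ be the monomial with one factor $x_{\bi}$ for each corner of $\pi$ above the cell $\bi$. The formulas come from the following statement.

\begin{theorem}[cf. Theorem~\ref{mono}]
Every monomial in the variables $x_{\bi}$, $\bi \in \mathbb{Z}_+^d$, equals $w(\pi)$ for exactly one $d$-dimensional partition $\pi$.
\end{theorem}

This statement is equivalent to results of \cite{ay}; our contribution is the proof. It is a few lines of induction resting on one fact: a subset of a shape generates that shape if and only if it contains its maximal cells. The idea of repeatedly removing maximal elements is classical, and we take it from Mirsky \cite{mirsky}. Remarks~\ref{compare} and~\ref{credit} compare the argument with earlier work. No outside result is used.

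\subsection{Last passage times}
Lattice paths play no role in the proof. For completeness, in Sec.~\ref{sec:lpp} we also recover the bijection of \cite[Thm.~3.1]{ay} as a consequence.

\section{Preliminary definitions}\label{sec:prelim}

Elements of $\mathbb{Z}_+^d$, where $\mathbb{Z}_+ = \{1, 2, \ldots\}$, are called {\it cells}. They are ordered coordinatewise, and $\be_1, \ldots, \be_d$ denote the unit vectors. A set of cells $\sigma$ is a {\it lower set} if $\bi \le \bj \in \sigma$ implies $\bi \in \sigma$. A {\it shape} is a finite lower set, possibly empty. For a shape $\sigma$, put
$$
\Cr(\sigma) := \{\bi \in \sigma : \bi + \be_\ell \notin \sigma \text{ for } \ell = 1, \ldots, d\}.
$$
This is the set of maximal cells of $\sigma$, because $\bi < \bj$ implies $\bi + \be_\ell \le \bj$ for some $\ell$.

A {\it $d$-dimensional partition} is a finitely supported array $\pi = (\pi_{\bi})$ of nonnegative integers, indexed by cells, with $\pi_{\bi} \ge \pi_{\bj}$ whenever $\bi \le \bj$. Its {\it diagram} and its set of {\it corners} are
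\begin{align*}
D(\pi) &:= \{(\bi, k) \in \mathbb{Z}_+^d \times \mathbb{Z}_+ : k \le \pi_{\bi}\},\\
\Cor(\pi) &:= \{(\bi, k) \in D(\pi) : (\bi + \be_\ell, k) \notin D(\pi) \text{ for } \ell = 1, \ldots, d\},
\end{align*}
and its shape is $\sh(\pi) := \{\bi : \pi_{\bi} > 0\}$. Write $\ch(\bi) := i_1 + \cdots + i_d - d + 1$. As in \cite{ay}, the number of corners and the {\it corner-hook volume} are
$$
\cor(\pi) := |\Cor(\pi)|, \qquad |\pi|_{ch} := \sum_{(\bi, k) \in \Cor(\pi)} \ch(\bi).
$$

The {\it layers} of $\pi$ are the horizontal slices $\sigma_k := \{\bi : (\bi, k) \in D(\pi)\}$ of its diagram. Thus a partition is the same thing as a sequence of shapes $\sigma_1 \supseteq \sigma_2 \supseteq \cdots$ which is eventually empty; the entry $\pi_{\bi}$ is the number of layers containing $\bi$. The {\it bottom layer} $\sigma_1$ is $\sh(\pi)$.

\section{A bijection between $d$-dimensional partitions and monomials}\label{sec:mono}

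\subsection{Weights and shapes}
Take a variable $x_{\bi}$ for each cell, and for a shape $\sigma$ let $c(\sigma) := \prod_{\bi \in \Cr(\sigma)} x_{\bi}$. By definition, $(\bi, k) \in \Cor(\pi)$ means that $\bi \in \Cr(\sigma_k)$. So the {\it weight} of $\pi$ is
\begin{equation}\label{e:w}
w(\pi) := \prod_{(\bi, k) \in \Cor(\pi)} x_{\bi} = c(\sigma_1)\, c(\sigma_2) \cdots.
\end{equation}

A monomial $m$ {\it generates} the shape
$$
\gen{m} := \{\bi : \bi \le \bj \text{ for some } x_{\bj} \text{ dividing } m\}.
$$
Every cell of a shape $\sigma$ lies weakly below a maximal one, while a maximal cell lies below no other cell of $\sigma$. Hence $m$ generates $\sigma$ exactly when it uses only cells of $\sigma$ and uses all the maximal ones. That is,
\begin{equation}\label{e:gen}
\gen{m} = \sigma \iff m = c(\sigma)\, m' \text{ for a monomial $m'$ with } \gen{m'} \subseteq \sigma.
\end{equation}

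\subsection{Removing the bottom layer}

\begin{theorem}\label{mono}
Every monomial $m$ is the weight of exactly one $d$-dimensional partition, and this partition has shape $\gen{m}$.
\end{theorem}

\begin{proof}
All layers of a partition $\pi$ lie in $\sigma_1$, so \eqref{e:w} and \eqref{e:gen} give $\gen{w(\pi)} = \sigma_1$. Thus any partition of weight $m$ has bottom layer $\sigma := \gen{m}$.

We now induct on $\deg m$. If $m = 1$, then $\sigma$ is empty and the zero partition is the only one of weight $m$. Otherwise $\sigma$ is nonempty, and \eqref{e:gen} gives $m = c(\sigma)\, m'$ with $\deg m' < \deg m$. By \eqref{e:w}, a partition has weight $m$ if and only if its bottom layer is $\sigma$ and its remaining layers form a partition of weight $m'$. By induction there is exactly one partition of weight $m'$. It does fit on top of $\sigma$, since its shape is $\gen{m'} \subseteq \sigma$.
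\end{proof}

\begin{example}
Take $d = 2$ and $m = x_{11} x_{12} x_{13} x_{21}^2 x_{22}$. Writing shapes by their row lengths, the induction runs as follows:
$$
\begin{array}{c|l|l|l}
k & \text{remaining monomial} & \sigma_k & c(\sigma_k) \\ \hline
1 & x_{11} x_{12} x_{13} x_{21}^2 x_{22} & (3,2) & x_{13} x_{22} \\
2 & x_{11} x_{12} x_{21}^2 & (2,1) & x_{12} x_{21} \\
3 & x_{11} x_{21} & (1,1) & x_{21} \\
4 & x_{11} & (1) & x_{11}
\end{array}
$$
Stacking the four layers gives the plane partition with rows $(4,2,1)$ and $(3,1)$. It has $6$ corners and corner-hook volume $13$.
\end{example}

\begin{remark}[Comparison with the known proof]\label{compare}
The proof in \cite{ay} has four steps:
\begin{itemize}
\item[(a)] a map $\Phi$ from matrices $(a_{\bi})$ to partitions is defined by maxima over lattice paths, and satisfies the recurrence $\pi_{\bi} = a_{\bi} + \max_\ell \pi_{\bi + \be_\ell}$;
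\item[(b)] an inverse map is written down and checked by induction along a linear ordering of the cells of a finite shape \cite[Thm.~3.1]{ay};
\item[(c)] the difference $\pi_{\bi} - \max_\ell \pi_{\bi + \be_\ell}$ is shown to count the corners above $\bi$ \cite[Lemma~4.3]{ay};
\item[(d)] the matrices giving a prescribed shape are identified \cite[Lemma~4.4]{ay}.
\end{itemize}
One can shorten (a) by taking the recurrence as the definition of $\Phi$. One must then still solve it cell by cell, translate it into corners, and keep track of the shape.

The first sentence of our proof is the counterpart of (d), obtained straight from the definition of corners. The point is that this step, repeated, already proves everything. Steps (a)--(c) disappear: the only map is the weight itself, and no entry of $\pi$ is ever computed.
\end{remark}

\begin{remark}[Related constructions]\label{credit}
The correspondence in Theorem~\ref{mono} is necessarily $\Phi^{-1}$, see Sec.~\ref{sec:lpp}. Up to reversing the order, it is also Stanley's {\it transfer map} between order and chain polytopes \cite{stanley}, which is defined by the differences in (c). For a finite poset, the products \eqref{e:w} are, up to a homogenizing variable, the standard monomials in the toric ring of the chain polytope studied by Hibi and Li \cite{hl}. So the unique factorization of a monomial in the form \eqref{e:w} is implicit in these works too. The procedure in our induction is Mirsky's decomposition of a poset into antichains \cite{mirsky}, applied to a multiset of cells. For $d = 2$ it is also familiar from the first stage of Viennot's shadow lines and of the matrix-ball construction, see \cite{viennot} and \cite[\S 4.2]{fulton}.
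\end{remark}

\section{Multivariate identities and MacMahon's numbers}\label{sec:gf}

\subsection{One variable for each cell}
All identities below are between formal power series.

\begin{corollary}[Multivariate formulas]\label{mult}
For every lower set $\rho \subseteq \mathbb{Z}_+^d$, finite or not,
\begin{equation}\label{e:m1}
\sum_{\sh(\pi) \subseteq \rho} w(\pi) = \prod_{\bi \in \rho} (1 - x_{\bi})^{-1}.
\end{equation}
If $\rho$ is finite, then also
\begin{equation}\label{e:m2}
\sum_{\sh(\pi) = \rho} w(\pi) = c(\rho) \prod_{\bi \in \rho} (1 - x_{\bi})^{-1}.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{mono}, the left sides are the sums of all monomials $m$ with $\gen{m} \subseteq \rho$ and with $\gen{m} = \rho$, respectively. The former are all the monomials in the variables $x_{\bi}$, $\bi \in \rho$. By \eqref{e:gen}, the latter are the same monomials multiplied by $c(\rho)$.
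\end{proof}

The substitution $x_{\bi} = x^{(1)}_{i_1} \cdots x^{(d)}_{i_d}$ gives both identities of \cite[Thm.~4.2]{ay}. For $\rho = \mathbb{Z}_+^d$, formula \eqref{e:m1} is the version recorded in \cite[Sec.~3]{bounds}.

\subsection{The corner-hook specialization}\label{sec:ch}

\begin{proof}[Proof of Theorem~\ref{main}]
Substitute $x_{\bi} = t q^{\ch(\bi)}$, so that $w(\pi)$ becomes $t^{\cor(\pi)} q^{|\pi|_{ch}}$. Every cell has $\ch(\bi) \ge 1$. The cells with $\ch(\bi) = n$ are the compositions of $n + d - 1$ into $d$ positive parts, and there are $\binom{n+d-2}{d-1}$ of them. In particular, each power of $q$ comes from finitely many monomials, so the substitution is well defined. Now \eqref{e:m1} gives \eqref{e:full} for $\rho = \mathbb{Z}_+^d$ and \eqref{e:in} for finite $\rho$, while \eqref{e:m2} gives \eqref{e:eq}. The claim about $m_d(n)$ is \eqref{e:full} at $t = 1$.
\end{proof}

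\section{Last passage times from layers}\label{sec:lpp}

This section is not needed for the formulas above. Let $A = (a_{\bi})$ be a finitely supported array of nonnegative integers indexed by cells. Its {\it last passage times} are
$$
\Phi(A)_{\bi} := \max_{\Pi} \sum_{\bj \in \Pi} a_{\bj},
$$
where $\Pi$ ranges over the infinite paths from $\bi$ with steps in $\{\be_1, \ldots, \be_d\}$.

\begin{proposition}\label{lpp}
The partition $\pi$ of weight $\prod_{\bj} x_{\bj}^{a_{\bj}}$ is $\Phi(A)$.
\end{proposition}

\begin{proof}
Fix $\bi$ and put $h = \pi_{\bi}$. By \eqref{e:w}, for any path $\Pi$ from $\bi$,
$$
\sum_{\bj \in \Pi} a_{\bj} = \sum_{k \ge 1} |\Pi \cap \Cr(\sigma_k)|.
$$
Each term on the right is at most $1$, since any two cells of $\Pi$ are comparable. The terms with $k > h$ vanish, since the lower set $\sigma_k$ does not contain $\bi$. Hence $\Phi(A)_{\bi} \le h$, which settles the case $h = 0$.

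If $h \ge 1$, walk from $\bi$ to a maximal cell of $\sigma_h$. This cell lies in $\sigma_{h-1}$ when $h \ge 2$, so we can walk on to a maximal cell of $\sigma_{h-1}$, and so on down to $\sigma_1$; some of these walks may have length zero. Extended arbitrarily, this path meets $\Cr(\sigma_k)$ for every $k \le h$. Hence $\Phi(A)_{\bi} = h$.
\end{proof}

\begin{corollary}[{\cite[Thm.~3.1]{ay}}]
Let $\rho$ be a shape and $n \ge 0$. Then $\Phi$ maps the arrays $A$ supported in $\rho$ with $\Phi(A)_{1, \ldots, 1} \le n$ bijectively onto the partitions $\pi$ with $\sh(\pi) \subseteq \rho$ and $\pi_{1, \ldots, 1} \le n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{mono} and Proposition~\ref{lpp}, $\Phi$ is a bijection from arrays supported in $\rho$ to partitions with shape inside $\rho$. The bound by $n$ is the same condition on both sides.
\end{proof}

\section{Concluding remarks}

\subsection{Other posets}
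The proof of Theorem~\ref{mono} uses only the order on cells. It therefore applies without change to order-reversing maps from any finite poset to the nonnegative integers, with corners defined as the maximal elements of the layers. This is the setting of \cite{stanley, hl}.

\subsection{Symmetric partitions}
Amanov and Yeliussizov ask for corner-hook formulas over symmetry classes \cite[Sec.~5.3]{ay}. For a group $H$ of permutations of the $d$ coordinates of a cell, an answer can be read off from Theorem~\ref{mono}, or equally from their bijection. The map $w$ is injective and commutes with $H$. So $\pi$ is $H$-invariant if and only if $w(\pi)$ is, that is, if and only if the exponents of $w(\pi)$ are constant on orbits. Therefore
$$
\sum_{\pi \ H\text{-invariant}} t^{\cor(\pi)} q^{|\pi|_{ch}} = \prod_{O} \Bigl(1 - \bigl(t q^{\ch(O)}\bigr)^{|O|}\Bigr)^{-1},
$$
where $O$ ranges over the $H$-orbits of cells and $\ch(O)$ is the common value of $\ch$ on $O$. Symmetries of the diagram that move its last coordinate do not preserve layers, and this argument says nothing about them.

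\begin{thebibliography}{ABMM67}

\bibitem[AY23]{ay}
A. Amanov and D. Yeliussizov, MacMahon's statistics on higher-dimensional partitions, Forum Math. Sigma {\bf 11} (2023); arXiv:2009.00592.

\bibitem[ABMM67]{atkin}
A. O. L. Atkin, P. Bratley, I. G. Macdonald, and J. K. S. McKay, Some computations for $m$-dimensional partitions, Proc. Cambridge Philos. Soc. {\bf 63} (1967), 1097--1100.

\bibitem[Ful97]{fulton}
W. Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem[HL12]{hl}
T. Hibi and N. Li, Chain polytopes and algebras with straightening laws, arXiv:1207.2538, 2012.

\bibitem[Mac16]{macmahon}
P. A. MacMahon, Combinatory Analysis, Vol. 2, Cambridge University Press, 1916.

\bibitem[Mir71]{mirsky}
L. Mirsky, A dual of Dilworth's decomposition theorem, Amer. Math. Monthly {\bf 78} (1971), 876--877.

\bibitem[Sta86]{stanley}
R. P. Stanley, Two poset polytopes, Discrete Comput. Geom. {\bf 1} (1986), 9--23.

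\bibitem[Vie77]{viennot}
G. Viennot, Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted, Lecture Notes in Math. {\bf 579}, Springer, 1977, 29--58.

\bibitem[Yel19]{dy5}
D. Yeliussizov, Enumeration of plane partitions by descents, arXiv:1911.03259, 2019.

\bibitem[Yel21]{dy4}
D. Yeliussizov, Random plane partitions and corner distributions, Algebr. Comb. {\bf 4} (2021), 599--617.

\bibitem[Yel23]{bounds}
D. Yeliussizov, Bounds on the number of higher-dimensional partitions, arXiv:2302.04799, 2023.

\end{thebibliography}

\end{document}
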